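\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\E}{\operatorname{E}}
\renewcommand{\P}{\operatorname{P}}
\newcommand{\PX}{\mathrm{P}_{\mathrm{X}}}
\newcommand{\QX}{\mathrm{Q}_{\mathrm{X}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}

\title{A short proof of the local convergence rate\\
of the Lipschitz least squares estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schmidt-Hieber and Zamolodtchikov showed that the least squares estimator (LSE) over
$1$-Lipschitz functions on $[0,1]$ converges uniformly at a local rate determined by the design
distribution. Their theorem requires a locally doubling design and a regression function with
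Lipschitz constant strictly below one. We give an elementary proof that needs neither assumption
and yields an absolute constant. The key fact is that the LSE can be lowered by a constant at all
design points in a connected component of a superlevel set of its error. This reduces the theorem
to a union bound for sums of the noise over intervals. The same reduction gives risk bounds under
covariate shift without the logarithmic loss of the uniform rate.
\end{abstract}

\section{Introduction}
\label{sec.intro}

Let $X_1,\dots,X_n$ be independent draws from a design distribution $\PX$ on $[0,1]$, and suppose
that they are observed together with the responses
\begin{equation}
  Y_i=f_0(X_i)+\eps_i,\qquad i=1,\dots,n.
  \label{eq.mod}
\end{equation}
The noise variables $\eps_i$ are i.i.d.\ standard normal and independent of the design. Writing
$\Lip(\kappa)$ for the class of $\kappa$-Lipschitz functions on $[0,1]$, we study the least squares
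estimator (LSE)
\[
  \wh f_n\in\argmin_{f\in\Lip(1)}\ \sum_{i=1}^n\big(Y_i-f(X_i)\big)^2 .
\]
The minimizer need not be unique, and $\wh f_n$ stands for an arbitrary one.

Bounds for the $L^2(\PX)$-risk say little about regions that contain few design points. These
regions matter if the estimator is later used under a different covariate distribution.
Schmidt-Hieber and Zamolodtchikov \cite{SZ} proved that, with probability tending to one,
$|\wh f_n(x)-f_0(x)|\le Kt_n(x)$ for all $x\in[0,1]$, where $t_n(x)$ solves
\begin{equation}
  t_n(x)^2\,\PX\big([x\pm t_n(x)]\big)=\frac{\log n}{n}.
  \label{eq.spread}
\end{equation}
Ga\"iffas \cite{Gaiffas} had identified this local rate and attained it with a specially
constructed estimator. The theorem in \cite{SZ} assumes that $\PX$ is locally doubling and that
$f_0\in\Lip(1-\delta)$ for some $\delta>0$. Whether $\delta=0$ can be allowed is posed there as an
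open problem.

The contribution of this note is a proof consisting of two short lemmas and a union bound. Its only
probabilistic tools are the Gaussian tail bound and the moment generating function of the binomial
distribution, and it invokes no result from \cite{SZ}. It allows $\delta=0$ and does not use the
doubling condition.

Section \ref{sec.main} states the theorem and Section \ref{sec.strategy} explains the idea of the
proof. An application to transfer learning follows in Section \ref{sec.TL}, and earlier work is
reviewed in Section \ref{sec.discussion}. The complete proof of the theorem is in Section
\ref{sec.proof}. The appendix is needed only for the application.

\medskip
\noindent\textit{\textbf{Notation:}} We set $[x\pm r]:=[x-r,x+r]\cap[0,1]$, $a\vee b:=\max(a,b)$ and
$a\wedge b:=\min(a,b)$. The number of indices $i$ with $X_i\in I$ is $N(I)$, and $\sum_{X_i\in I}$
is the sum over these indices. Results from \cite{SZ} are numbered as in its arXiv version.

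\section{Main results}
\label{sec.main}

Let $\mathcal M$ be the set of all distributions on $[0,1]$ with a Lebesgue density. For
$\PX\in\mathcal M$ and $x\in[0,1]$, the map $t\mapsto t^2\PX([x\pm t])$ is continuous, vanishes at
zero, tends to infinity, and is strictly increasing once it is positive. Hence \eqref{eq.spread} has
a unique positive solution for every $n\ge2$. As in \cite{SZ}, we call $t_n$ the spread function.

\begin{theorem}
\label{th.main}
In model \eqref{eq.mod}, for every $n\ge2$, every $\PX\in\mathcal M$ and every $f_0\in\Lip(1)$,
\[
  \P_{f_0}\bigg(\sup_{x\in[0,1]}\frac{|\wh f_n(x)-f_0(x)|}{t_n(x)}>26\bigg)\le\frac{2}{n^2}.
\]
The exceptional event can be chosen to be the same for all minimizers $\wh f_n$.
\end{theorem}

To compare this with \cite{SZ}, let $\mathcal P_n(D)$ be the set of $\PX\in\mathcal M$ such that
$\PX([x\pm2\eta])\le D\,\PX([x\pm\eta])$ for all $x\in[0,1]$ and
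$0<\eta\le\sqrt{\log n}\,\sup_y t_n(y)$. The main result of that article, Theorem 4, asserts that
for $0<\delta<1$ and $D\ge2$ there is a constant $K=K(D,\delta)$ with
\[
  \sup_{\PX\in\mathcal P_n(D)}\ \sup_{f_0\in\Lip(1-\delta)}
  \P_{f_0}\bigg(\sup_{x\in[0,1]}\frac{|\wh f_n(x)-f_0(x)|}{t_n(x)}>K\bigg)\to0
  \qquad\text{as }n\to\infty.
\]
Since $\mathcal P_n(D)\subseteq\mathcal M$ and $\Lip(1-\delta)\subseteq\Lip(1)$, this follows from
Theorem \ref{th.main}, with $K=26$ for all $D$ and $\delta$.

The minimax lower bound in \cite[Theorem 7]{SZ} is formulated for the whole class $\Lip(1)$ and for
bounded design densities, without doubling. Theorem \ref{th.main} provides the matching upper bound
in that setting.

\section{Proof strategy}
\label{sec.strategy}

Suppose that $\wh f_n-f_0$ is large at $x$. As in \cite{SZ}, we compare $\wh f_n$ with a competitor
that is closer to $f_0$ near $x$. The simplification comes from the choice of competitor.

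In \cite{SZ}, the LSE is replaced on an interval by a vertical shift of $f_0$ plus a cone of slope
$\delta$. The cone keeps the interval short, and it is the reason for the assumption
$f_0\in\Lip(1-\delta)$. The difference between the LSE and the competitor is then a Lipschitz bump
of unknown shape. Its correlation with the noise is controlled by an entropy integral, and doubling
is used to compare the masses of the various intervals that arise.

We omit the cone and lower the LSE only slightly. Let $I$ be the connected component of
$\{\wh f_n-f_0>r\}$ that contains $x$. On $I$, replace $\wh f_n$ by
\[
  (\wh f_n-s)\vee(f_0+r).
\]
The result is still $1$-Lipschitz. For small $s>0$, all fitted values in $I$ drop by exactly $s$,
and the others do not move. On the design points, the perturbation is therefore a multiple of the
indicator of an interval. Since it cannot improve the fit, the noise must have average at least $r$
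over $I$.

Intervals select at most $n^2$ nonempty subsets of the design points, so a union bound replaces the
entropy integral. Moreover, we never need an upper bound on the length of $I$, because a large noise
average only becomes less likely as $I$ grows. This is why the margin $\delta$ and the doubling
condition disappear.

\section{Applications to transfer learning}
\label{sec.TL}

Under covariate shift, one observes $n\ge1$ pairs from \eqref{eq.mod} with source design
$\PX\in\mathcal M$, and $m\ge0$ further independent pairs with the same regression function and
target design $\QX\in\mathcal M$. Let $\wh f_{n+m}$ be a jointly measurable version of the LSE over
$\Lip(1)$ computed from the pooled sample. Put $\Lambda:=n\PX+m\QX$, and let $\rho(x)$ be the unique
positive solution of
\[
  \rho(x)^2\,\Lambda\big([x\pm\rho(x)]\big)=1 .
\]
At a fixed point, the union bound over intervals can be replaced by a maximal inequality. This
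removes the logarithm from the rate.

\begin{theorem}
\label{th.TL}
For all $f_0\in\Lip(1)$ and $x\in[0,1]$, we have
$\E\big[(\wh f_{n+m}(x)-f_0(x))^2\big]\le84\,\rho(x)^2$. Consequently,
\[
  \E\int_0^1\big(\wh f_{n+m}-f_0\big)^2\,d\QX\le84\int_0^1\rho^2\,d\QX .
\]
\end{theorem}

The proof is in Appendix \ref{app.TL}. As $\Lambda$ dominates both $n\PX$ and $m\QX$, the rate
$\rho(x)$ is at least as good as the one obtained from either sample alone. In \cite{SZ}, the pooled
LSE is analyzed in a related model with i.i.d.\ design drawn from a mixture. Theorem \ref{th.TL}
applies to the two-sample model itself.

\begin{example}
Let $m=0$ and $n\ge2$, let $\PX$ have density $(\alpha+1)x^\alpha$ with $\alpha>0$, and let $\QX$ be
uniform. For $0<t\le1$ and $y:=(x+t)\wedge1\ge x\vee t$, the set $[x\pm t]$ contains $[y-t/2,y]$, so
that $\PX([x\pm t])\ge2^{-\alpha-1}t(x\vee t)^\alpha$. Taking $t=\rho(x)\le1$ gives
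$\rho(x)\lesssim n^{-1/(3+\alpha)}\wedge(nx^\alpha)^{-1/3}$, where $\lesssim$ hides a constant
depending only on $\alpha$. Splitting the integral at $n^{-1/(3+\alpha)}$ yields
\[
  \E\int_0^1\big(\wh f_n(x)-f_0(x)\big)^2\,dx\lesssim
  \begin{cases}
    n^{-2/3}, & \alpha<3/2,\\
    n^{-2/3}\log n, & \alpha=3/2,\\
    n^{-3/(3+\alpha)}, & \alpha>3/2.
  \end{cases}
\]
Lemma 13 in \cite{SZ} gives these rates in probability, with $\log n/n$ in place of $1/n$.
\end{example}

\section{Discussion}
\label{sec.discussion}

\subsection{A brief review of related results and techniques}

To our knowledge, \cite{SZ} contains the only earlier proof of the weighted bound for the LSE. We
borrow from it the idea of building the competitor from a shifted copy of $f_0$. Local perturbations
were used before for convex and concave regression \cite{GJW,DFJ}.

Peng \cite{Peng} develops the perturbation method into a general theory that includes multivariate
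and misspecified Lipschitz regression, using cone perturbations and bounds on multiplier processes.
The result for the correctly specified Lipschitz LSE, Corollary 1 there, concerns the unweighted
sup-norm and keeps a strict Lipschitz margin. Wang \cite{Wang} determines the worst-case $L^2$-risk
of the Lipschitz LSE in every dimension, also without a margin, for design densities bounded away
from zero and infinity. Theorem 4 in \cite{Wang} bounds the pointwise variance for arbitrary
designs. In dimension one, Theorem \ref{th.TL} above gives a bound of the same order for the mean
squared error, and hence also for the squared bias.

Controlling a constrained fit through averages over level sets is classical in isotonic regression,
where it underlies the min-max formula \cite{Brunk,RWD}. Uniform isotonic rates are derived from
simultaneous bounds on interval averages in \cite{YB,MD}, and martingale maximal inequalities are
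used for isotonic risk bounds in \cite{Zhang}. Chatterjee and Ghoshal \cite{CG} use level sets to
prove min-max formulas for total variation denoising. Our competitor is a truncation of the kind
familiar from comparison principles in the calculus of variations. What we add is Lemma
\ref{lem.level}: when it is applied to the level sets of the error $\wh f_n-f_0$, this truncation
makes the isotonic line of argument available for the Lipschitz LSE.

\subsection{Extensions and open problems}

The noise distribution enters only through the bound $\E e^{\lambda\eps_i}\le e^{\lambda^2/2}$,
$\lambda\in\mathbb R$. Both theorems therefore hold for independent sub-Gaussian noise satisfying
this inequality. The constants have not been optimized.

The counting step is specific to dimension one, since connected sets in higher dimensions select far
more subsets of the design points. Some restriction on the dimension is unavoidable: by \cite{Peng},
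the Lipschitz LSE is suboptimal in sup-norm in dimensions three and above. The truncation also does
not preserve constraints on higher derivatives. The question raised in \cite{SZ} about smoother
H\"older classes is thus not settled by our argument.

\section{Proof of the local convergence rate for the LSE}
\label{sec.proof}

The error $h:=\wh f_n-f_0$ is $2$-Lipschitz. For $x\in[0,1]$ and $r>0$, define the event
\[
  A(x,r):=\bigg\{\Big|\sum_{X_i\in I}\eps_i\Big|\ge rN(I)\ \text{ for some interval $I$ with }
  [x\pm r]\subseteq I\subseteq[0,1]\bigg\}.
\]
It depends only on the design and the noise.

\subsection*{Preliminaries: level sets and interval sums}

\begin{lemma}
\label{lem.level}
If $|h(x)|>3r$, then $A(x,r)$ occurs.
\end{lemma}

\begin{proof}
After changing the signs of $Y_i,\eps_i,f_0,\wh f_n$ if necessary, we may assume that $h(x)>3r$. Let
$I$ be the connected component of $\{y\in[0,1]:h(y)>r\}$ containing $x$. Since $h$ is $2$-Lipschitz,
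$[x\pm r]\subseteq I$. If $N(I)=0$, then $A(x,r)$ holds trivially. Otherwise, put
$s:=\min_{X_i\in I}h(X_i)-r>0$ and
\[
  g:=\begin{cases}(\wh f_n-s)\vee(f_0+r)&\text{on }I,\\[2pt]
  \wh f_n&\text{on }[0,1]\setminus I.\end{cases}
\]
Both expressions are $1$-Lipschitz functions. They agree at every endpoint of $I$ other than $0$ and
$1$, because $h=r$ there. Hence $g\in\Lip(1)$. For $X_i\in I$ we have $h(X_i)\ge r+s$, and so
$g(X_i)=\wh f_n(X_i)-s$. Since $\wh f_n$ is a minimizer and $Y_i-\wh f_n(X_i)=\eps_i-h(X_i)$,
\[
  0\le\sum_{i=1}^n\big(Y_i-g(X_i)\big)^2-\sum_{i=1}^n\big(Y_i-\wh f_n(X_i)\big)^2
  =2s\sum_{X_i\in I}\Big(\eps_i-h(X_i)+\frac s2\Big)
  \le2s\sum_{X_i\in I}(\eps_i-r).
\]
Thus $\sum_{X_i\in I}\eps_i\ge rN(I)$.
\end{proof}

\begin{lemma}
\label{lem.prob}
For all $x\in[0,1]$ and $r>0$, we have
$\P(A(x,r))\le2n^2\exp\big(-nr^2\PX([x\pm r])/3\big)$.
\end{lemma}

\begin{proof}
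Write $N:=N([x\pm r])$ and $\pi:=\PX([x\pm r])$, and condition on the design. If $N\ge1$, each
interval $I\supseteq[x\pm r]$ selects an index set of size $k\ge N$. This set is determined by its
smallest and largest design point, so there are at most $n^2$ possibilities. A sum of $k$
independent standard normal variables has absolute value at least $rk$ with probability at most
$2e^{-r^2k/2}$. Therefore
\[
  \P\big(A(x,r)\,\big|\,X_1,\dots,X_n\big)\le2n^2e^{-r^2N/2},
\]
which is trivially true for $N=0$ as well. It remains to show that
$\E e^{-r^2N/2}\le e^{-n\pi r^2/3}$. For $r\ge1$ this is clear, since then $N=n$ and $\pi=1$. For
$r<1$ we have $1-e^{-r^2/2}\ge r^2/2-r^4/8\ge r^2/3$. As $N$ is binomial with parameters $n$ and
$\pi$,
\[
  \E e^{-r^2N/2}=\big(1-\pi(1-e^{-r^2/2})\big)^n\le e^{-n\pi r^2/3}.\qedhere
\]
\end{proof}

\subsection*{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{th.main}]
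For $r=4t_n(y)$, equation \eqref{eq.spread} gives $nr^2\PX([y\pm r])\ge16\log n$. By Lemma
\ref{lem.prob}, the union of the events $A(y,4t_n(y))$ over the grid $G:=\{1/n,2/n,\dots,1\}$ has
probability at most $2n^{3-16/3}\le2n^{-2}$. Outside this union, Lemma \ref{lem.level} shows that
every minimizer satisfies $|h(y)|\le12\,t_n(y)$ for all $y\in G$.

Now let $x\in[0,1]$. By \eqref{eq.spread}, $t_n(x)\ge\sqrt{\log n/n}\ge1/n$, so there is a point
$y\in G$ with $|x-y|\le t_n(x)$. Then $[y\pm2t_n(x)]\supseteq[x\pm t_n(x)]$. Hence
$t^2\PX([y\pm t])$ exceeds $\log n/n$ at $t=2t_n(x)$, which means that $t_n(y)\le2t_n(x)$. We
conclude that
\[
  |h(x)|\le|h(y)|+2|x-y|\le24\,t_n(x)+2\,t_n(x)=26\,t_n(x).\qedhere
\]
\end{proof}

\appendix
\section{Proofs for Section \ref{sec.TL}}
\label{app.TL}

\begin{proof}[Proof of Theorem \ref{th.TL}]
Define $h$, $N(\cdot)$ and $A(x,r)$ from the pooled sample. Lemma \ref{lem.level} is deterministic
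and remains valid. Fix $x$ and $r$, put $J:=[x\pm r]$, and condition on the design.

List the design points to the left of $J$ in order of increasing distance from $J$, and do the same
on the right. Let $M_-$ and $M_+$ be the maxima of the partial sums of $\eps_i-r$ along these two
lists, including the empty sum, and let $S:=\sum_{X_i\in J}(\eps_i-r)$. These three variables are
conditionally independent. Every interval $I\supseteq J$ contains an initial segment of each list
and no other design points outside $J$, so
\[
  \sum_{X_i\in I}(\eps_i-r)\le M_-+S+M_+ .
\]
Since $\E e^{2r(\eps_i-r)}=1$, the partial products of $e^{2r(\eps_i-r)}$ along either list form a
nonnegative martingale $(Z_k)$ with mean one. Doob's inequality $\P(\max_kZ_k\ge v)\le1/v$ shows
that $e^{rM_\pm}\ge u$ has conditional probability at most $u^{-2}$. The conditional mean of
$e^{rM_\pm}$ is therefore at most $1+\int_1^\infty u^{-2}\,du=2$, while that of $e^{rS}$ equals
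$e^{-r^2N(J)/2}$. Applying Markov's inequality to $e^{r(M_-+S+M_+)}$, and repeating the argument for
$-\eps_i$, we obtain
\[
  \P\big(A(x,r)\,\big|\,X_1,\dots,X_{n+m}\big)\le8e^{-r^2N(J)/2}.
\]
The count $N(J)$ is the sum of two independent binomial variables. The last step in the proof of
Lemma \ref{lem.prob}, applied to each of them, gives $\P(A(x,r))\le8e^{-r^2\Lambda(J)/3}$.

Take $r=\sqrt v\,\rho(x)$ with $v\ge1$. Then $r^2\Lambda(J)\ge v$, and Lemma \ref{lem.level} yields
$\P(h(x)^2>9v\rho(x)^2)\le8e^{-v/3}$. This bound is trivial for $0<v<1$. Hence
\[
  \E h(x)^2\le9\rho(x)^2\int_0^\infty\big(1\wedge8e^{-v/3}\big)\,dv
  =27(1+\log8)\,\rho(x)^2\le84\,\rho(x)^2 .
\]
The second claim follows from Tonelli's theorem.
\end{proof}

\end{document}
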